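\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\kdeg}{kdeg}
\DeclareMathOperator{\rdeg}{rdeg}
\DeclareMathOperator{\udeg}{udeg}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\title{Extended degree functions and deficiency modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

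\begin{document}

\begin{abstract}
Nagel and R\"omer placed the smallest extended degree of a graded module between its arithmetic degree and its homological degree. We replace the upper estimate by the optimal bound in terms of the degree and the deficiency modules. It is attained for every prescribed family of deficiency modules. This leads to a new explicit extended degree that is at most the homological degree and whose coefficients cannot be lowered. We also characterize the modules whose smallest extended degree equals the homological degree. Finally, we give counterexamples to a statement of Gunston and to a conjecture of Vasconcelos on hyperplane sections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over an infinite field and let $M$ be a finitely generated graded $S$-module of dimension $d$. The failure of $M$ to be Cohen-Macaulay is recorded by its {\em deficiency modules}
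$$
E_i(M)=\Ext_S^{n-i}(M,\omega_S), \qquad 0\le i\le d-1 .
$$
Vasconcelos \cite{VA98} used them to construct the first extended degree, the {\em homological degree}
$$
\hdeg M=\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg E_i(M).
$$
An estimate that holds for all extended degrees is strongest for Gunston's {\em smallest extended degree} $\sdeg$ \cite{GU}, which is defined through general hyperplane sections. Nagel and R\"omer \cite[Theorem 5.1]{NR} proved that
$$
\deg M\le \adeg M\le \sdeg M\le \hdeg M,
$$
where $\adeg$ is the arithmetic degree. They also showed that $\adeg M=\sdeg M$ for sequentially Cohen-Macaulay modules and that $\sdeg M=\hdeg M$ for Buchsbaum modules.

The lower estimate is now well understood: by Caviglia and De Stefani \cite{CD}, equality characterizes sequentially Cohen-Macaulay modules. Further upper estimates come from the unmixed degree of N.~T.~Cuong and Quy \cite{CQ} and from the extended degrees of D.~T.~Cuong and Nam \cite{CN}, which are built from special systems of parameters. In terms of deficiency modules, $\hdeg M$ has, to our knowledge, remained the best general bound for $\sdeg M$.

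In this paper we determine the optimal one. Let $y_1,y_2,\dots$ be general linear forms and denote Koszul homology by $H_p(y_1,\dots,y_j;-)$. In Section \ref{sec-def} we show for $d\ge 1$ that $\sdeg M$ is at most
$$
\kdeg M:=\deg M+l(E_0(M))+\sum_{1\le i\le j\le d-1} l\bigl(H_{j-i}(y_1,\dots,y_{j-1};E_i(M))\otimes S/(y_j)\bigr).
$$
Moreover, {\em every} family of modules $L_0,\dots,L_{d-1}$ with $\dim L_i\le i$ is the family of deficiency modules of some $M$ with $\sdeg M=\kdeg M$. If $n=d+2$, then, up to a common shift of the $L_i$, one can take $M=S/I$.

In Section \ref{sec-bounds} we derive numerical versions of this bound. One of them is a new extended degree, the {\em refined homological degree} $\rdeg$. Like $\hdeg$, it is an explicit linear combination of the degrees of iterated deficiency modules, but none of its coefficients can be lowered. Every module satisfies
$$
\deg M\le \adeg M\le \sdeg M\le \kdeg M\le \rdeg M\le \hdeg M .
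$$
We have $\sdeg M=\rdeg M$ both for sequentially Cohen-Macaulay and for Buchsbaum modules, so the two formulas for $\sdeg$ in \cite{NR} become cases of a single one. In addition, passing to the generic initial module never increases $\rdeg$, whereas it can increase $\hdeg$ \cite[Example 6.2]{NR}.

In Section \ref{sec-equality} we characterize the equality $\sdeg M=\hdeg M$ for arbitrary $M$. For generalized Cohen-Macaulay modules it holds if and only if $M/H^0_\mm(M)$ is Buchsbaum. This is a converse to \cite[Theorem 4.2]{NR}. The closest earlier result that we know is due to Goto and Ozeki \cite{GO}, who studied when the colength of a parameter ideal reaches the homological degree.

Section \ref{sec-examples} contains three counterexamples. The first shows that $\sdeg M$ is not determined by the modules $\Ext^i_S(M,S)$ and the Hilbert function of $M$. It also disproves Gunston's formula for quasi-Buchsbaum modules, in whose proof Nagel and R\"omer had found a gap. The second disproves, in every dimension $d\ge3$, Vasconcelos' conjecture that $\hdeg M/yM\le\hdeg M$ for all $M$-regular linear forms $y$. The third shows that the unmixed degree is not bounded by any function of the homological degree.

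We do not determine the {\em least} value of $\sdeg M-\deg M$ for prescribed deficiency modules. On that side we only show that $\adeg$ is the best linear bound (cf.\ Remark \ref{rem-lower}).

\section{Degree functions}\label{sec-functions}

We begin by fixing notation. Let $K$ be an infinite field, $S=K[x_1,\dots,x_n]$ with the standard grading, $\mm=(x_1,\dots,x_n)$, $V=S_1$, and $\omega_S=S(-n)$. Modules are finitely generated and graded, and $l$ denotes length. Shifts of the grading are usually suppressed.

We put $E_i(M)=\Ext^{n-i}_S(M,\omega_S)$ for all $i$ and use the following standard facts. One has $\dim E_i(M)\le i$, with equality if and only if $M$ has an associated prime of dimension $i$. The module $E_0(M)$ is the $K$-dual of $H^0_\mm(M)$. Factoring out a submodule of finite length does not change $E_i(M)$ for $i\ge1$. An $M$-regular linear form $y$ gives exact sequences
\begin{equation}\label{eq-les}
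0\to E_{i+1}(M)/yE_{i+1}(M)\to E_i(M/yM)\to 0:_{E_i(M)}y\to 0 .
\end{equation}

A numerical function $\Deg$ on modules is an {\em extended degree} if:
\begin{enumerate}
\item $\Deg M=\Deg M/H^0_\mm(M)+l(H^0_\mm(M))$;
\item $\Deg M/yM\le \Deg M$ if $\depth M>0$ and $y\in V$ is general;
\item $\Deg M=\deg M$ if $M$ is Cohen-Macaulay.
\end{enumerate}
The smallest extended degree $\sdeg$ is the one for which (2) is always an equality (cf.\ \cite[Theorem 2.1]{NR}).

From now on $y_1,\dots,y_n$ are general linear forms, that is, they are taken from a sufficiently small non-empty open subset of $V^n$. In particular, for each of the finitely many modules $N$ in an argument, the kernel of $y_{k+1}$ on $N/(y_1,\dots,y_k)N$ has finite length. By generic freeness, the lengths considered below are constant on such an open set. We may also choose the forms one after the other, since every non-empty open subset of $V^n$ contains sequences obtained in this way.

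Starting with $M^{(0)}=M$, we define
$$
T_j=H^0_\mm(M^{(j)}),\qquad M^{(j+1)}=(M^{(j)}/T_j)\otimes S/(y_{j+1}),\qquad s_j(M)=l(T_j).
$$
If $d=\dim M$, then $s_0(M)=l(E_0(M))$, $s_d(M)=\deg M$, and $s_j(M)=0$ for $j>d$. The properties of $\sdeg$ give
$$
\sdeg M=s_0(M)+\dots+s_d(M).
$$

\begin{lem}\label{lem-colength}
Let $\dim N\le a\le n$ and put $N_k=N/(y_1,\dots,y_k)N$. Then $l(N_a)\le\sdeg N$. Equality holds if and only if $\mm H^0_\mm(N_k)=0$ for all $k<a$. In this case $H^0_\mm(N)\cap(y_1,\dots,y_a)N=0$.
\end{lem}

\begin{proof}
Write $T=H^0_\mm(N_k)$ and $y=y_{k+1}$. As $y$ is regular on $N_k/T$, the sequence
$$
0\to T/yT\to N_{k+1}\to (N_k/T)\otimes S/(y)\to 0
$$
is exact. Hence $\sdeg N_{k+1}=\sdeg N_k-l(yT)$. Since $y$ is general, $yT=0$ is equivalent to $\mm T=0$, and then $T$ embeds into $H^0_\mm(N_{k+1})$. All claims follow because $\sdeg N_a=l(N_a)$.
\end{proof}

We work in the derived category of graded $S$-modules with homological indexing. Thus $N[i]$ is the module $N$ placed in degree $i$, and $\tau_{\le i}C$ is the truncation of $C$ that keeps the homology in degrees $\le i$. We write $H_p(y_1,\dots,y_j;C)$ for the homology of $\Kos(y_1,\dots,y_j)\otimes C$, where $\Kos$ is the Koszul complex. Put $D(C)=\mathrm{RHom}_S(C,\omega_S)[n]$, so that $H_i(D(M))=E_i(M)$.

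\begin{defn}
Let $d=\dim M$. We denote by $\Delta(M)$ the truncation of $D(M)$ that keeps the homology in degrees $1,\dots,d-1$. We call $M$ {\em split} if $\Delta(M)\cong\bigoplus_{i=1}^{d-1}E_i(M)[i]$.
\end{defn}

For example, $M$ is split if at most one of $E_1(M),\dots,E_{d-1}(M)$ is non-zero.

\section{Deficiency modules}\label{sec-def}

The goal of this section is the optimal bound for $\sdeg$. We first compute the numbers $s_j(M)$ from $\Delta(M)$. Combining Koszul complexes with the dualizing complex is a classical technique (cf.\ \cite{SC}). For a module $X$ we abbreviate $\nu_j(X)=l(X/y_jX)$.

\begin{thm}\label{thm-formula}
Let $M$ be a module of dimension $d$. Then, for $1\le j\le d-1$,
$$
s_j(M)=\nu_j\bigl(H_j(y_1,\dots,y_{j-1};\Delta(M))\bigr).
$$
\end{thm}

\begin{proof}
Apply \eqref{eq-les} with $i=0$ to $M^{(j-1)}/T_{j-1}$ and $y_j$. This gives
$$
s_j(M)=l(E_0(M^{(j)}))=\nu_j(E_1(M^{(j-1)})).
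$$

Let $\mathbf y=y_1,\dots,y_{j-1}$. By induction, $M^{(j-1)}$ is the quotient of $M/(\mathbf y)M$ by a submodule of finite length. The higher Koszul homology of $\mathbf y$ on $M$ has finite length, too. Hence the kernel $Y$ of the surjection $\Kos(\mathbf y)\otimes M\to M^{(j-1)}$ has homology of finite length, lying in degrees $\ge0$. So $H_i(D(Y))$, which is dual to $H_{-i}(Y)$, vanishes for $i\ge1$. Using the self-duality of the Koszul complex we get
$$
E_1(M^{(j-1)})\cong H_1\bigl(D(\Kos(\mathbf y)\otimes M)\bigr)\cong H_j(\mathbf y;D(M)).
$$
The last module is unchanged if we remove the homology of $D(M)$ in degrees $>j$. It is also unchanged if we remove $E_0(M)$, because $H_p(\mathbf y;E_0(M))=0$ for $p\ge j$. Thus we may replace $D(M)$ by $\Delta(M)$.
\end{proof}

\begin{defn}
For $1\le i\le j\le n-1$ and a module $N$ with $\dim N\le i$ we set
$$
b_{ij}(N)=\nu_j\bigl(H_{j-i}(y_1,\dots,y_{j-1};N)\bigr).
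$$
This number is finite because $N/(y_1,\dots,y_j)N$ has finite length. If $d=\dim M\ge1$, we put
$$
\kdeg M=\deg M+l(E_0(M))+\sum_{1\le i\le j\le d-1}b_{ij}(E_i(M)).
$$
If $M$ has finite length, we put $\kdeg M=l(M)$.
\end{defn}

\begin{thm}\label{thm-bound}
Let $M$ be a module of dimension $d$. Then
\begin{equation}\label{eq-bound}
s_j(M)\le\sum_{i=1}^j b_{ij}(E_i(M))\qquad\text{for }1\le j\le d-1 ,
\end{equation}
and hence $\sdeg M\le\kdeg M$. Equality holds if $M$ is split.
\end{thm}

\begin{proof}
Let $\mathbf y=y_1,\dots,y_{j-1}$ and $\Delta=\Delta(M)$. For $1\le i\le j$ the truncation triangles give exact sequences
$$
H_{j-i}(\mathbf y;E_i(M))\to H_j(\mathbf y;\tau_{\le i}\Delta)\to H_j(\mathbf y;\tau_{\le i-1}\Delta).
$$
By Nakayama's lemma the modules on the left are finitely generated over $K[y_j]$. By induction on $i$, so are the others. On finitely generated graded $K[y_j]$-modules, $\nu_j$ is the minimal number of generators. Since $K[y_j]$ is a principal ideal domain, this number does not increase on passing to submodules. Therefore $\nu_j$ of the middle term is at most the sum of $\nu_j$ of the outer terms. Now $\tau_{\le0}\Delta=0$ and $H_j(\mathbf y;\tau_{\le j}\Delta)=H_j(\mathbf y;\Delta)$, so Theorem \ref{thm-formula} yields \eqref{eq-bound}.

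If $M$ is split, then $H_j(\mathbf y;\Delta)\cong\bigoplus_{i=1}^jH_{j-i}(\mathbf y;E_i(M))$, and we have equality.
\end{proof}

Next we show that split modules exist for all conceivable deficiency modules. The tools, dualized resolutions and Bourbaki sequences, are classical (cf.\ \cite{AB}, \cite{EG}).

\begin{thm}\label{thm-real}
Let $1\le d\le n$ and let $L_0,\dots,L_{d-1}$ be modules with $\dim L_i\le i$.
\begin{enumerate}
\item There is a split module $M$ of dimension $d$ with $E_i(M)\cong L_i$ for $i<d$.
\item Assume $n=d+2$ and let $0\ne y\in V$. Then there are a graded ideal $I$ and an integer $c$ such that $S/I$ is split of dimension $d$, $E_i(S/I)\cong L_i(c)$ for $i<d$, and $\dim S/(I,y)=d-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose a graded complete intersection $R=S/(f_1,\dots,f_{n-d})$ such that all $L_i$ are $R$-modules. Write $(-)^*=\Hom_R(-,\omega_R)$. Fix $i$ and a minimal free resolution $G_\bullet$ of $L_i$ over $R$. Since $\Ext^p_R(L_i,\omega_R)=0$ for $p<d-i$, we obtain a free resolution
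\begin{equation}\label{eq-res}
0\to G_0^*\to\dots\to G_{d-i}^*\to M_i\to0
\end{equation}
of an $R$-module $M_i$. Dualizing again, we see that $\Ext_R^p(M_i,\omega_R)$ is $L_i$ for $p=d-i$ and is zero for all other $p>0$. As $E_q(M_i)\cong\Ext^{d-q}_R(M_i,\omega_R)$, the only homology of $\tau_{\le d-1}D(M_i)$ is $L_i$ in degree $i$. Hence $M=R\oplus M_0\oplus\dots\oplus M_{d-1}$ has the required properties.

(2) By (1) there is a split module $P$ of dimension $n$ with $E_{i+1}(P)\cong L_i$ for $0\le i\le d-1$ and $E_0(P)=E_{n-1}(P)=0$. After adding a free summand we may assume that $P$ has rank $r\ge2$. It is torsion-free because $\dim E_q(P)<q$ for $q<n$. It is locally free outside a closed set $Z\ni\mm$ of dimension at most $n-3$.

Let $m$ exceed the degrees of the minimal generators of $P$. Then the elements of degree $m$ generate $P$ outside $Z$. Choose $r-1$ general ones. The $r\times(r-1)$ matrices of non-maximal rank have codimension two. So, by the usual dimension count, the locus outside $Z$ where our elements become dependent has dimension at most $n-2$, and it meets $\{y=0\}$ in dimension at most $n-3$. We get an exact sequence
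$$
0\to S(-m)^{r-1}\to P\to Q\to0 .
$$
The module $Q$ is free of rank one at primes of height $\le1$. By the depth lemma it has positive depth at all other primes. Thus $Q$ is, up to shift, an ideal $I$ of height at least two, and $\dim S/(I,y)\le n-3$. The sequence does not split because its first map has image in $\mm P$. Hence $\Ext^1_S(I,S)\neq0$, and $I$ is a proper ideal of height two.

Finally, the natural maps $D(Q)\to D(P)$ and $D(I)\to D(S/I)[1]$ induce isomorphisms on homology in degrees $\le n-2=d$. So $\tau_{\le d-1}D(S/I)$ is isomorphic to $\bigoplus_i L_i(c)[i]$ for some $c$.
\end{proof}

Together, the last two theorems give our main result.

\begin{cor}\label{cor-max}
Let $1\le d\le n$ and $\dim L_i\le i$ for $0\le i\le d-1$. The maximum of $\sdeg M-\deg M$, taken over all modules $M$ of dimension $d$ with deficiency modules $L_0,\dots,L_{d-1}$, is
$$
l(L_0)+\sum_{1\le i\le j\le d-1}b_{ij}(L_i).
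$$
\end{cor}

\section{Bounds for degree functions}\label{sec-bounds}

We now replace Koszul homology by numerical data. For $0\le k\le i$ define non-negative integers $c(i,j,k)$ by
$$
\varphi_{ik}=z^i(1-z)^{k-i}=\sum_{j\ge 0}c(i,j,k)z^j .
$$
Thus $c(i,j,k)=0$ for $j<i$, $c(i,i,k)=1$, and $c(i,j,k)=\binom{j-1-k}{j-i}$ for $j>i$. For $i\le d-1$ we have
\begin{equation}\label{eq-sum}
\sum_{j=0}^{d-1}c(i,j,k)=\binom{d-1-k}{i-k}\le\binom{d-1}{i},
\end{equation}
and the inequality is strict if $k\ge1$ and $i\le d-2$.

The next lemma is a variant of the estimate of Koszul homology by generic annihilator numbers due to Conca, Herzog, and Hibi \cite{CHH}.

\begin{lem}\label{lem-koszul}
Let $1\le i\le j\le n-1$ and $\dim N\le i$. Then
$$
b_{ij}(N)\le\sum_{k=0}^i c(i,j,k)\,s_k(N).
$$
Equality holds if $N$ has a linear resolution.
\end{lem}

\begin{proof}
For $j=i$ the inequality is Lemma \ref{lem-colength}. Let $j>i$. Form the modules $N^{(k)}$ and $T_k$ for $N$, and put $X_k=\Kos(y_{k+1},\dots,y_{j-1})\otimes N^{(k)}$. For $0\le k\le j-2$ the form $y_{k+1}$ is regular on $N^{(k)}/T_k$, so there are exact triangles
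\begin{equation}\label{eq-tri}
\Kos(y_{k+1},\dots,y_{j-1})\otimes T_k\to X_k\to X_{k+1}\to .
\end{equation}
The complex $X_{j-1}$ is concentrated in homological degree zero. Hence
\begin{equation}\label{eq-count}
b_{ij}(N)\le l(H_{j-i}(X_0))\le\sum_{k=0}^{j-2}\binom{j-1-k}{j-i}s_k(N).
\end{equation}
The terms with $k\ge i$ vanish, and the inequality follows.

Suppose that $N$ is generated in degree $0$ and has regularity $0$. The same is then true for all non-zero $N^{(k)}$. So each $T_k$ is concentrated in degree $0$, and the degree $0$ component of $N$ has dimension $\sum_k s_k(N)$. This gives equality for $j=i$.

Moreover, the $p$-th homology of the first complex in \eqref{eq-tri} is the direct sum of $\binom{j-1-k}{p}$ copies of $T_k(-p)$. By descending induction on $k$, the module $H_p(X_k)$ is concentrated in internal degree $p$ for $p\ge1$. Therefore all connecting maps of \eqref{eq-tri} vanish, and $y_j$ annihilates $H_{j-i}(X_0)$. Thus both inequalities in \eqref{eq-count} are equalities.
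\end{proof}

\begin{thm}\label{thm-num}
Every module $M$ of dimension $d\ge1$ satisfies
$$
\sdeg M\le\kdeg M\le\deg M+\sum_{i=0}^{d-1}\sum_{k=0}^{i}\binom{d-1-k}{i-k}s_k(E_i(M)).
$$
For any non-negative integers $\sigma_{ik}$, $0\le k\le i\le d-1$, there is a module $M$ of dimension $d$ with $s_k(E_i(M))=\sigma_{ik}$ for which both inequalities are equalities.
\end{thm}

\begin{proof}
The inequalities follow from Theorem \ref{thm-bound}, Lemma \ref{lem-koszul}, and \eqref{eq-sum}. For the last claim apply Theorem \ref{thm-real} to $L_i=\bigoplus_{k\le i}K[x_1,\dots,x_k]^{\sigma_{ik}}$, where $K[x_1,\dots,x_k]$ is regarded as a quotient of $S$. These modules have linear resolutions.
\end{proof}

\begin{rem}\label{rem-lower}
In our notation $\adeg M=\deg M+\sum_{i<d}s_i(E_i(M))$. No positive multiple of a number $s_k(E_i(M))$ with $k<i$ can be added to this lower bound for $\sdeg M$. Indeed, let $N=K[x_1,\dots,x_{k+1}]/(x_{k+1}^m)$, so $s_k(N)=m$. For $j\ge i$ it is a complete intersection of codimension $j-k$ over $K[y_1,\dots,y_j]$. Hence
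$$
b_{ij}(N)\le l(H_{j-i}(y_1,\dots,y_j;N))=\binom{j-k}{j-i}.
$$
If $E_i(M)=N$ is the only non-zero deficiency module of $M$, then $\sdeg M-\deg M$ is therefore bounded independently of $m$.
\end{rem}

Iterating the estimate of Lemma \ref{lem-koszul} removes all general choices.

\begin{defn}\label{def-rdeg}
We define integers $r_j(M)$ by recursion on $d=\dim M$. They are all zero if $M=0$. Otherwise we set $r_j(M)=0$ for $j>d$, $r_d(M)=\deg M$, and
$$
r_j(M)=\sum_{i=0}^{d-1}\sum_{k=0}^{i}c(i,j,k)\,r_k(E_i(M))\qquad\text{for }0\le j<d .
$$
The {\em refined homological degree} of $M$ is
$$
\rdeg M=\sum_{j}r_j(M)=\deg M+\sum_{i=0}^{d-1}\sum_{k=0}^i\binom{d-1-k}{i-k}r_k(E_i(M)).
$$
\end{defn}

The proof of the following result adapts Vasconcelos' argument for $\hdeg$.

\begin{thm}\label{thm-ext}
The function $\rdeg$ is an extended degree.
\end{thm}

\begin{proof}
Axiom (3) is clear. Since $\varphi_{00}=1$, we have $r_0(M)=l(H^0_\mm(M))$, and for $j\ge1$ the number $r_j(M)$ does not involve $E_0(M)$. So it is unchanged when a submodule of finite length is factored out. This gives axiom (1).

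Next we claim that, if $A\subset B$ and $l(B/A)<\infty$, then
\begin{equation}\label{eq-sub}
r_j(B)\le r_j(A)+\delta_{j0}\,l(B/A)\qquad\text{for all }j.
\end{equation}
This is clear if $j=0$ or $\dim B=0$. Otherwise $A$ and $B$ have the same dimension and degree, $E_i(B)\cong E_i(A)$ for $i\ge2$, and $E_1(B)$ is a submodule of $E_1(A)$ of finite colength. As $\dim E_1(A)\le1$, we get $r_1(E_1(B))=r_1(E_1(A))$ and $r_0(E_1(B))\le r_0(E_1(A))$. The claim follows.

For axiom (2) we show by induction on $d=\dim M$ that
$$
r_j(M/yM)\le r_{j+1}(M)\qquad\text{for all } j\ge0
$$
if $\depth M>0$ and $y$ is general. For $j\ge d-1$ this is an equality, so let $j\le d-2$. Write $E_i=E_i(M)$. If $N$ is one of $E_1,\dots,E_{d-1}$, the induction hypothesis for $N/H^0_\mm(N)$ and the exact sequence in the proof of Lemma \ref{lem-colength} give
$$
r_k(N/yN)\le r_{k+1}(N)+\delta_{k0}\,r_0(N).
$$
Also $l(0:_{E_i}y)\le r_0(E_i)$. By \eqref{eq-les} and \eqref{eq-sub} we obtain, for $i\le d-2$,
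$$
r_k(E_i(M/yM))\le r_{k+1}(E_{i+1})+\delta_{k0}\bigl(r_0(E_{i+1})+r_0(E_i)\bigr).
$$
Now $E_0=0$, $z\varphi_{ik}=\varphi_{i+1,k+1}$, and $z(\varphi_{i-1,0}+\varphi_{i0})=\varphi_{i0}$ for $i\ge1$. Hence, coefficient by coefficient,
$$
z\sum_{i=0}^{d-2}\sum_{k=0}^i r_k(E_i(M/yM))\,\varphi_{ik}\ \le\ \sum_{i=1}^{d-1}\sum_{k=0}^i r_k(E_i)\,\varphi_{ik}.
$$
The coefficients of $z^{j+1}$ on the two sides are $r_j(M/yM)$ and $r_{j+1}(M)$.
\end{proof}

Unfolding Definition \ref{def-rdeg} expresses $\rdeg M$ as a linear combination of the degrees of the non-zero modules $E_{i_t}\cdots E_{i_1}(M)$. Each coefficient depends only on the sequence
\begin{equation}\label{eq-chain}
d_0>i_1\ge d_1>i_2\ge\dots>i_t\ge d_t\ge0,
\end{equation}
where $d_0=\dim M$ and $d_u=\dim E_{i_u}\cdots E_{i_1}(M)$.

\begin{thm}\label{thm-chain}
Every module $M$ satisfies
$$
\deg M\le\adeg M\le\sdeg M\le\kdeg M\le\rdeg M\le\hdeg M .
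$$
Furthermore:
\begin{enumerate}
\item If $M$ is sequentially Cohen-Macaulay or Buchsbaum, then $\sdeg M=\rdeg M$.
\item Every sequence \eqref{eq-chain} with $d_0\le n$ occurs for some module $M$ with $\sdeg M=\rdeg M$. Thus the inequality $\sdeg\le\rdeg$ becomes false if any coefficient of $\rdeg$ is lowered.
\end{enumerate}
\end{thm}

\begin{proof}
The first two inequalities are part of \cite[Theorem 5.1]{NR}. By Theorem \ref{thm-bound} and Lemma \ref{lem-koszul},
\begin{equation}\label{eq-sj}
s_j(M)\le\sum_{i=0}^{d-1}\sum_{k=0}^ic(i,j,k)\,s_k(E_i(M))\qquad\text{for }0\le j<d=\dim M .
\end{equation}
Induction on $d$ gives $s_j(M)\le r_j(M)$ for all $j$. Applying this to the $E_i(M)$ in Theorem \ref{thm-num}, we get $\sdeg M\le\kdeg M\le\rdeg M$. By \eqref{eq-sum},
$$
\rdeg M\le\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\rdeg E_i(M),
$$
and another induction shows $\rdeg M\le\hdeg M$.

(1) If $M$ is sequentially Cohen-Macaulay, each $E_i(M)$ is zero or Cohen-Macaulay of dimension $i$. Then $\rdeg M=\deg M+\sum_{i<d}\deg E_i(M)$, which is $\sdeg M$ by \cite[Theorem 3.10]{NR}. If $M$ is Buchsbaum, then $\sdeg M=\hdeg M$ by \cite[Theorem 4.2]{NR}.

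(2) Let $R=K[x_1,\dots,x_{d_0}]$, regarded as a quotient of $S$. By induction on $t$ we construct an $R$-module $M$ that realizes the sequence, has a linear resolution, and satisfies $s_j(M)=r_j(M)$ for all $j$. For $t=0$ take $M=R$. For $t\ge1$ let $N$ be the module constructed for the sequence $d_1>i_2\ge\cdots$. It has a linear resolution over $R$. Form $M_{i_1}$ from $L_{i_1}=N$ as in \eqref{eq-res}, and let $M$ be its direct sum with a shifted copy of $R$. For a suitable shift, $M$ has a linear resolution. Its only non-zero deficiency module is $E_{i_1}(M)=N$. Hence $M$ is split, and \eqref{eq-sj} is an equality by Theorem \ref{thm-bound} and Lemma \ref{lem-koszul}. It follows that $s_j(M)=r_j(M)$.
\end{proof}

The gain over $\hdeg$ can be exponential in the dimension. For instance, if $i<n$, then $M=S\oplus K[x_1,\dots,x_i]$ has $\rdeg M=2$ and $\hdeg M=1+\binom{n-1}{i}$.

Gunston and Vasconcelos expected that passing to the generic initial module always changes $\hdeg$ in the same direction. This was disproved in \cite[Section 6]{NR}, but it is true for $\rdeg$.

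\begin{cor}
Let $U$ be a graded submodule of a free module $F$, and let $\gin(U)$ be its generic initial module for the reverse lexicographic order. Then
$$
\rdeg F/\gin(U)=\sdeg F/U\le\rdeg F/U .
$$
\end{cor}

\begin{proof}
The module $F/\gin(U)$ is sequentially Cohen-Macaulay and has the same smallest extended degree as $F/U$ (cf.\ \cite[Section 2 and Lemma 3.4]{NR}). Now apply Theorem \ref{thm-chain}.
\end{proof}

\section{The case of equality}\label{sec-equality}

In this section we decide when $\sdeg M=\hdeg M$. This always holds if $\dim M\le1$. For the general case we need to recognize when an extension class vanishes. Recall that $\Ext^\bullet_S(K,N)$ is the cohomology of the complex $\Hom_K(\Lambda^\bullet V,N)$ with differential
$$
(\delta\phi)(v_0\wedge\dots\wedge v_r)=\sum_{u=0}^r(-1)^uv_u\,\phi(v_0\wedge\dots\wedge\widehat{v_u}\wedge\dots\wedge v_r).
$$

\begin{lem}\label{lem-rigid}
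Let $0\le r\le a\le n$ and let $N$ be a module with $\dim N\le a$ and $l(N/(y_1,\dots,y_a)N)=\sdeg N$. Let $\phi\colon\Lambda^rV\to N$ be a cocycle such that $\phi(\Lambda^rW)\subset WN$ for a general subspace $W\subset V$ of dimension $a$. Then $\phi$ is a coboundary.
\end{lem}

\begin{proof}
By Lemma \ref{lem-colength} we have $H^0_\mm(N)\cap WN=0$ for general $W$. We use induction on $r$. If $r=0$, then $\phi$ is an element of $WN$ annihilated by $\mm$, hence zero.

Let $r\ge1$. Fix a general linear form $y$ and write $V=Ky\oplus V'$. A cochain $\alpha$ on $V$ is a pair $(\alpha',\alpha'')$ of cochains on $V'$, where $\alpha'$ is the restriction of $\alpha$ and $\alpha''(\eta)=\alpha(y\wedge\eta)$. If $\delta'$ is the differential for $V'$, then
$$
\delta(\alpha',\alpha'')=(\delta'\alpha',\,y\alpha'-\delta'\alpha'').
$$
Thus $\phi''$ induces a cocycle $\Lambda^{r-1}V'\to N/yN$. We have
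$$
l(N/(y,y_2,\dots,y_a)N)\le\sdeg N/yN\le\sdeg N,
$$
and the outer terms agree. Moreover, $\phi''(\Lambda^{r-1}W')\subset yN+W'N$ for a general subspace $W'\subset V'$ of dimension $a-1$. So the induction hypothesis applies to $N/yN$ over $S/(y)$. It gives cochains $\psi,\chi$ on $V'$ with $\phi''=\delta'\psi+y\chi$, where $\psi=0$ if $r=1$.

Put $\theta=\phi-\delta(\chi,-\psi)$. Then $\theta''=0$, and $\delta\theta=0$ forces $y\theta'=0$. Hence $\theta$ takes values in $0:_Ny\subset H^0_\mm(N)$. Every coboundary maps $\Lambda^rW$ into $WN$. Therefore
$$
\theta(\Lambda^rW)\subset H^0_\mm(N)\cap WN=0
$$
for general $W$. Since $r\le a$, these spaces $\Lambda^rW$ span $\Lambda^rV$. We conclude that $\theta=0$.
\end{proof}

\begin{thm}\label{thm-eq}
Let $M$ be a module of dimension $d\ge2$ and write $E_i=E_i(M)$. Then $\sdeg M=\hdeg M$ if and only if the following conditions hold:
\begin{enumerate}
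\item $\mm E_i=0$ for $1\le i\le d-2$;
\item $l(E_{d-1}/(y_1,\dots,y_{d-1})E_{d-1})=\hdeg E_{d-1}$;
\item $M$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
Assume the three conditions. By (1), $b_{ij}(E_i)=\binom{j-1}{j-i}l(E_i)$ for $1\le i\le d-2$, and the sum over $i\le j\le d-1$ is $\binom{d-1}{i}l(E_i)$. Condition (2) says that $b_{d-1,d-1}(E_{d-1})=\hdeg E_{d-1}$. Hence $\kdeg M=\hdeg M$, while (3) gives $\sdeg M=\kdeg M$.

Conversely, assume $\sdeg M=\hdeg M$. For $1\le i\le d-1$ we have
$$
\sum_{j=i}^{d-1}b_{ij}(E_i)\le\sum_{k=0}^i\binom{d-1-k}{i-k}s_k(E_i)\le\binom{d-1}{i}\sdeg E_i\le\binom{d-1}{i}\hdeg E_i .
$$
Our assumption forces equality here, in each instance of Lemma \ref{lem-koszul} used here, and in \eqref{eq-bound} for all $j$. In particular,
\begin{equation}\label{eq-col}
l(E_i/(y_1,\dots,y_i)E_i)=b_{ii}(E_i)=\sdeg E_i=\hdeg E_i\qquad\text{for } 1\le i\le d-1 .
\end{equation}
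This proves (2). For $1\le i\le d-2$ the strict inequality in \eqref{eq-sum} shows that $s_k(E_i)=0$ for $k\ge1$. So $E_i$ has finite length, and \eqref{eq-col} together with Lemma \ref{lem-colength} gives (1).

For (3) we show by induction on $a\le d-1$ that $\tau_{\le a}\Delta(M)\cong\bigoplus_{i=1}^aE_i[i]$. This is trivial for $a=1$. Let $a\ge2$, $C=\tau_{\le a}\Delta(M)$, and $C'=\tau_{\le a-1}\Delta(M)$. By induction and (1), $C'$ is a direct sum of complexes $K[i]$ with $1\le i\le a-1$. We have to prove that $\kappa=0$ in the triangle
$$
E_a[a]\to C\to C'\xrightarrow{\ \kappa\ }E_a[a+1].
$$

Put $\mathbf y'=y_1,\dots,y_{a-1}$ and $\mathbf y=y_1,\dots,y_a$, and let $W$ be the span of $\mathbf y$. The module $H_{a-1}(\mathbf y';C)\cong H_{a-1}(\mathbf y';C')$ is annihilated by $\mm$. So there is an exact sequence
$$
0\to H_a(\mathbf y';C)\otimes S/(y_a)\to H_a(\mathbf y;C)\to H_{a-1}(\mathbf y';C')\to0 .
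$$
By Theorem \ref{thm-formula} its first term has length $s_a(M)$. By the equality in \eqref{eq-bound}, this length is $l(E_a/WE_a)+l(H_a(\mathbf y';C'))$. As $C'$ is a sum of complexes $K[i]$, we also have
$$
l(H_a(\mathbf y;C'))=l(H_a(\mathbf y';C'))+l(H_{a-1}(\mathbf y';C')).
$$
It follows that $l(H_a(\mathbf y;C))=l(E_a/WE_a)+l(H_a(\mathbf y;C'))$. Hence the map $\partial$ induced by $\kappa$ is zero in the exact sequence
$$
H_{a+1}(\mathbf y;C')\xrightarrow{\ \partial\ }E_a/WE_a\to H_a(\mathbf y;C)\to H_a(\mathbf y;C')\to0 .
$$

The restriction of $\kappa$ to a summand $K[i]$ of $C'$ is a class in $\Ext^r_S(K,E_a)$, where $r=a+1-i\le a$. Represent it by a cocycle $\phi\colon\Lambda^rV\to E_a$. This summand contributes $H_r(\mathbf y;K)=\Lambda^rW$ to $H_{a+1}(\mathbf y;C')$. Resolve $K$ by the Koszul complex $\Kos(V)=S\otimes\Lambda^\bullet V$. An element $\eta=w_1\wedge\dots\wedge w_r\in\Lambda^rW$ lifts to the cycle
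$$
\prod_{u=1}^r(w_u\otimes1-1\otimes w_u)
$$
of the differential graded algebra $\Kos(W)\otimes\Kos(V)$. Its component in $\Kos_0(W)\otimes\Kos_r(V)$ is $\pm1\otimes\eta$. Thus $\partial(\eta)$ is the residue class of $\pm\phi(\eta)$, and $\partial=0$ means $\phi(\Lambda^rW)\subset WE_a$. This holds for general $W$. By \eqref{eq-col} and Lemma \ref{lem-rigid}, $\phi$ is a coboundary. Therefore $\kappa=0$.
\end{proof}

\begin{rem}
Let $N=E_{d-1}(M)$. By Lemma \ref{lem-colength}, condition (2) holds if and only if $\sdeg N=\hdeg N$ and $\mm H^0_\mm(N/(y_1,\dots,y_k)N)=0$ for $0\le k\le d-2$. As $\dim N<d$, the criterion can be applied recursively.
\end{rem}

\begin{cor}\label{cor-buchs}
Let $M$ be a module of dimension $d\ge2$ such that $E_{d-1}(M)$ has finite length, for example a generalized Cohen-Macaulay module. Then $\sdeg M=\hdeg M$ if and only if $M/H^0_\mm(M)$ is Buchsbaum.
\end{cor}

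\begin{proof}
By axiom (1) we may assume $H^0_\mm(M)=0$. If $M$ is Buchsbaum, equality holds by \cite[Theorem 4.2]{NR}. Conversely, assume equality. Condition (2) of Theorem \ref{thm-eq} and Lemma \ref{lem-colength} give $\mm E_{d-1}(M)=0$. By (1) and (3), $\tau_{\le d-1}D(M)=\Delta(M)$ is then isomorphic to a complex of $K$-vector spaces. By Schenzel's criterion \cite{SC}, a module with this property is Buchsbaum.
\end{proof}

\section{Counterexamples}\label{sec-examples}

Gunston \cite[Proposition 3.2.3]{GU} stated that $\sdeg M=\hdeg M$ if $M$ is quasi-Buchsbaum, that is, if $\mm$ annihilates all deficiency modules. Nagel and R\"omer observed that his argument requires $M$ to be Buchsbaum. Our first example shows that the statement itself fails.

\begin{ex}
Let $n=3$ and $\Omega=S^3/S(x_1e_1+x_2e_2+x_3e_3)$, where the basis vectors $e_i$ have degree $0$. Its only non-zero deficiency module is $E_2(\Omega)\cong K$. Let $M$ be the kernel of the map $\Omega\to K$ given by $e_1,e_2\mapsto0$ and $e_3\mapsto1$. Then $E_0(M)=0$ and $E_1(M)\cong K\cong E_2(M)$. So $M$ is quasi-Buchsbaum, and $\hdeg M=2+2+1=5$.

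The module $M$ is minimally generated by $e_1,e_2,x_1e_3,x_2e_3$. If it were Buchsbaum, the formula for the colength of parameter ideals (cf.\ \cite{SV}) would give
$$
l(M/\mm M)=\deg M+\sum_{i=0}^2\binom2i l(E_i(M))=5 .
$$
Hence $M$ is not Buchsbaum. Lemma \ref{lem-colength} and Corollary \ref{cor-buchs} yield $\sdeg M=4$.

Now compare $M\oplus S$ with $\Omega\oplus\mm$. They have the same Hilbert function, and $E_i(M\oplus S)\cong E_i(\Omega\oplus\mm)$ as graded modules for all $i$. The second module is split. Thus
$$
\sdeg(M\oplus S)=5,\qquad\sdeg(\Omega\oplus\mm)=\kdeg(\Omega\oplus\mm)=6 .
$$
So no formula for $\sdeg$ in terms of the $\Ext$ modules and the Hilbert function exists, and Corollary \ref{cor-max} cannot be turned into one.
\end{ex}

Vasconcelos \cite[Conjecture 9.4.1]{VA} conjectured that $\hdeg M/yM\le\hdeg M$ for every $M$-regular linear form $y$, general or not. This was confirmed in \cite{NR} for sequentially Cohen-Macaulay and for Buchsbaum modules. It fails in every dimension $d\ge3$, even for rings.

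\begin{ex}
Let $d\ge3$, $n=d+2$, $y=x_1$, $t=x_2$, and $m\ge2$. Consider
$$
N=(y,t^m)/(y^2)\subset K[y,t]/(y^2)
$$
as an $S$-module. It is Cohen-Macaulay of dimension one and degree two. On the other hand, $N/yN\cong K[t]/(t^m)\oplus K[t]$, so $\hdeg N/yN=m+1$.

Theorem \ref{thm-real}(2) provides a ring $A=S/I$ of dimension $d$ with $\dim A/yA=d-1$ whose only non-zero deficiency module is $E_{d-1}(A)\cong N$. Since $\dim N<d-1$, the ring $A$ is unmixed. Hence $y$ is $A$-regular. By \eqref{eq-les}, the only non-zero deficiency module of $A/yA$ is $E_{d-2}(A/yA)\cong N/yN$. We obtain
$$
\hdeg A=\deg A+2<\deg A+m+1=\hdeg A/yA .
$$

For an explicit module of the same kind, let $M$ be the quotient of $K[x,y,t]^4$ by the vectors $(x,0,y,-t^m)$ and $(0,x,0,y)$. Here $E_2(M)\cong N$, $\hdeg M=4$, and $\hdeg M/yM=m+3$.
\end{ex}

Finally, we turn to the unmixed degree $\udeg$ of \cite{CQ}, which is another extended degree. It is natural to ask whether it fits into the chain of Theorem \ref{thm-chain}, that is, whether $\udeg\le\hdeg$ always holds (cf.\ the comparison in \cite[Section 5]{CQ}).

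We need two facts about a module $N$ of dimension $d\ge2$ over $S_\mm$ and a $C$-system of parameters $a_1,\dots,a_d$ of $N$ in the sense of \cite{CQ}. First, $\udeg N$ is a sum of non-negative terms, one of which is $l(H^0_\mm(N/(a_2,\dots,a_d)N))$. Second, if $U$ is the largest submodule of $N$ of dimension less than $d$, then
\begin{equation}\label{eq-cq}
H^0_\mm(N/a_dN)\cong H^0_\mm(N)\oplus H^1_\mm(N/U)
\end{equation}
by \cite[Theorem 1.1]{CQ}, and $a_1,\dots,a_{d-1}$ is a $C$-system of parameters of $N/a_dN$.

\begin{ex}
Let $n=4$, $\fp=(x_1,x_2,x_3)$, and $m\ge1$. Define $M$ by the exact sequence
$$
0\to M\to S\oplus (S/(x_1))(-m)\xrightarrow{\ (1,\,x_4^m)\ }S/\fp\to0 .
$$
Then $E_3(M)\cong S/(x_1)$, $E_2(M)\cong S/\fp$, and $E_1(M)=E_0(M)=0$. Hence $\hdeg M=1+3+1=5$ for all $m$.

Let $U$ be the torsion submodule of $M$. Projection to the first summand gives $M/U\cong\fp+(x_4^m)$, so $H^1_\mm(M/U)$ has length $m$. Applying \eqref{eq-cq} three times, we find
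$$
\udeg M_\mm\ge l\bigl(H^0_\mm(M_\mm/(a_2,a_3,a_4)M_\mm)\bigr)\ge m .
$$
Thus the unmixed degree is not bounded by any function of the homological degree, even in dimension four.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and M.~Bridger, {\em Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).

\bibitem{CD} G.~Caviglia and A.~De Stefani, {\em A criterion for sequential Cohen-Macaulayness}, arXiv:2307.14483.

\bibitem{CHH} A.~Conca, J.~Herzog, and T.~Hibi, {\em Rigid resolutions and big Betti numbers}, Comment. Math. Helv. {\bf 79} (2004), 826--839.

\bibitem{CN} D.~T.~Cuong and P.~H.~Nam, {\em On a family of cohomological degrees}, J. Korean Math. Soc. {\bf 57} (2020), 669--689.

\bibitem{CQ} N.~T.~Cuong and P.~H.~Quy, {\em On the structure of finitely generated modules and the unmixed degrees}, arXiv:1612.07638.

\bibitem{EG} E.~G.~Evans and P.~Griffith, {\em Local cohomology modules for normal domains}, J. London Math. Soc. (2) {\bf 19} (1979), 277--284.

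\bibitem{GO} S.~Goto and K.~Ozeki, {\em The first Euler characteristics versus the homological degrees}, arXiv:1404.2455.

\bibitem{GU} T.~Gunston, {\em Cohomological degrees, Dilworth numbers and linear resolution}, Ph.D. thesis, Rutgers University, 1998; arXiv:1008.3711.

\bibitem{NR} U.~Nagel and T.~R\"omer, {\em Extended degree functions and monomial modules}, Trans. Amer. Math. Soc. {\bf 358} (2006), 3571--3589; numbering as in arXiv:math/0406409.

\bibitem{SC} P.~Schenzel, {\em Applications of dualizing complexes to Buchsbaum rings}, Adv. Math. {\bf 44} (1982), 61--77.

\bibitem{SV} J.~St\"uckrad and W.~Vogel, {\em Buchsbaum rings and applications}, Springer, 1986.

\bibitem{VA98} W.~V.~Vasconcelos, {\em The homological degree of a module}, Trans. Amer. Math. Soc. {\bf 350} (1998), 1167--1179.

\bibitem{VA} W.~V.~Vasconcelos, {\em Computational methods in commutative algebra and algebraic geometry}, Springer, 1998.

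\end{thebibliography}

\end{document}
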